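\documentclass[a4paper]{article}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{mathrsfs}
\usepackage{cite}
\usepackage{hyperref}

\def\eps{\varepsilon}
\def\nn{\nonumber}
\def\tr{{\rm tr}\,}
\def\Str{{\rm Str}\,}
\def\Veff{V_{\rm eff}}

\begin{document}

\begin{center}
{\Large\bf Dilaton in gauge and Yukawa QFT: \\ \vspace{0.3cm}
a no-go theorem to all orders and a model that evades it}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{1cm}

\begin{abstract}
An interacting 1-loop fixed point of a scalar theory in $4-\eps$ dimensions is known to have no flat
direction, and hence no dilaton. We extend this no-go theorem to all loop orders and to theories with
gauge fields and fermions. At a sufficiently weakly coupled fixed point, an interacting scalar can break
scale invariance in a perturbative vacuum only if it gives mass to fermions. For non-degenerate Yukawa
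fixed points we find a further obstruction: an isolated flat direction which persists as $\eps\to0$
requires ${\rm Str}\,m^4\ln m^2=0$ as well as ${\rm Str}\,m^4=0$. We also show that there is no
unconditional no-go theorem for Yukawa theories. A renormalizable, non-supersymmetric model with real
couplings, $N/4$ Dirac fermions and $16N+1$ scalars has a weakly coupled fixed point whose dilaton is
massless to all orders at $\eps=15/[7(2\ln2-1)N]+O(1/N^2)$. Finally, the leading order theorem for
$\phi^6$ theory is extended to every $\phi^{2k}$ theory.
\end{abstract}

\newpage

\tableofcontents

\section{Introduction}
\label{intro}

A conformal field theory may have vacua in which scale invariance is broken. The spectrum in such a vacuum
contains a massless dilaton, usually together with massive particles. Approximate versions of this
situation underlie many models of a light composite scalar, but these are mostly strongly coupled. It is
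therefore useful to know whether the exact phenomenon can occur in a theory where everything is calculable.

Supersymmetry provides many examples. Without it, flat directions are known in the strict large-$N$ limit
of various vector models \cite{BMB,Chai,CHLZ} and in non-unitary fishnet theories \cite{KKS}. The
large-$N$ flat directions are expected to be lifted by $1/N$ corrections. Recent accounts state that all
known CFTs with a moduli space are free or supersymmetric, or have one only approximately in a parametric
limit \cite{CRS,CS}.

On the negative side, Rychkov and Stergiou \cite{RS} and Nogradi and Ozsvath \cite{NO} showed that a flat
direction of a 1-loop scalar fixed point in $4-\eps$ dimensions is a free field. Reference \cite{NO}
proves the same at leading order for $\phi^6$ theory in $3-\eps$ dimensions. These arguments do not cover
a field which decouples at order $\eps$ but interacts at some higher order, nor do they cover gauge fields
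or fermions. Flat directions have been excluded in particular gauge-Yukawa models \cite{LMS}, and general
bounds on Yukawa fixed points are known \cite{PS}. The question raised in \cite{NO} was whether any
renormalizable, perturbative, unitary and non-supersymmetric theory breaks scale invariance spontaneously
in $4$ or $4-\eps$ dimensions. To our knowledge it has remained open.

We obtain three results. The first is a no-go theorem valid at every loop order for arbitrary scalars,
fermions and gauge fields. In a perturbative scale breaking vacuum at a sufficiently weakly coupled fixed
point, either some fermions are massive or the field with the vev is exactly free. The 1-loop mechanism is
the familiar supertrace of \cite{CW,GW}. The new ingredient is a bound on all higher loops relative to the
masses generated by the vev itself, however small these are.

The second result restricts the case with massive fermions. For a fixed scalar and fermion content, and
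under two non-degeneracy assumptions, a dilaton which exists at arbitrarily small $\eps$ requires
$\Str m^4\ln m^2=0$. The proof uses Baker's theorem on logarithms of algebraic numbers.

The third result answers the question of \cite{NO} affirmatively in $4-\eps$ dimensions. We give a sequence
of Yukawa models, each with finitely many fields, which have a fixed point and an exactly flat direction at
one small value of $\eps$. The closest earlier work we know of is by Semenoff and Stewart \cite{SS}. They
study a cubic deformation of the Gross-Neveu model in $3+\eps$ dimensions, with $\eps N=O(1)$, to first
order in $1/N$, and find a light but massive dilaton along the RG flow. Their stable and unstable regimes
meet where a fixed point crosses the coupling at which the large-$N$ potential is flat, so a balance
between $\eps$ and $1/N$ is already visible there. That model lies outside ordinary perturbation theory,
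and its renormalizability to all orders is left open in \cite{SS}.

All of our statements are made within perturbation theory, in dimensional regularization with the
$\overline{\rm MS}$ scheme. As in \cite{NO}, unitary means positive kinetic terms and a Hermitian
interaction. We disregard the evanescent negative norm states which occur in non-integer dimension even
for free fields \cite{HRvR}. Factors of $4\pi$ and $\mu^\eps$ are absorbed into the couplings and fields.

Section \ref{leading} introduces the Yukawa model and finds its flat direction at leading order, and
section \ref{allorders} extends the construction to all orders. The general no-go theorem is proved in
section \ref{gauge} and the logarithmic sum rule in section \ref{yukawa}. Section \ref{multi} treats
$\phi^{2k}$ theories, and section \ref{conclusion} lists what remains open.

\section{Dilaton at leading order in a Yukawa model}
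\label{leading}

Consider a real scalar $\sigma$, an $O(n)$ vector $\phi_i$ and $N_f$ Dirac fermions, with Euclidean
Lagrangian
\begin{align}
{\mathscr L}&=\frac12(\partial\sigma)^2+\frac12(\partial\phi_i)^2
+\bar\psi\,(\gamma_\mu\partial_\mu+y\sigma)\,\psi+V\;,\nn\\
V&=\frac{\lambda}{4!}\sigma^4+\frac{\kappa}{4}\sigma^2\phi^2+\frac{u}{8}(\phi^2)^2\;.
\label{model}
\end{align}
The symmetries allow no other marginal coupling. We write $N=4N_f$ and $Y=y^2$. If $\lambda=0$ and
$\kappa,u>0$, the potential is non-negative and vanishes precisely on the $\sigma$ axis. On this axis
$\sigma$ is a classical dilaton, and the other fields have masses $m_\psi^2=Y\sigma^2$ and
$m_\phi^2=\kappa\sigma^2/2$.

The general formulae of \cite{JOS} give the 1-loop $\beta$-functions
\begin{align}
\beta_Y&=Y\left(-\eps+(N+6)Y\right),\nn\\
\beta_\kappa&=\kappa\left(-\eps+NY+\lambda+4\kappa+(n+2)u\right),\nn\\
\beta_\lambda&=(-\eps+2NY)\lambda+3\lambda^2+3n\kappa^2-12NY^2,\label{beta1}\\
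\beta_u&=-\eps u+\kappa^2+(n+8)u^2.\nn
\end{align}
Without fermions, $\lambda=\beta_\lambda=0$ would force $\kappa=0$, which is the obstruction found in
\cite{RS,NO}. With fermions the last two terms of $\beta_\lambda$ can cancel. A quick example is $n=4$ with
the formal value $N=1$ used in studies of emergent supersymmetry \cite{FGKT}. There $\lambda=0$,
$Y=\kappa=3u=\eps/7$ is a zero of (\ref{beta1}).

To reach integer $N_f$ we take $N$ and $n$ large and introduce the variables
\begin{equation}
\delta=\frac1N\;,\quad R=\frac nN\;,\quad Y=\eps\delta z\;,\quad \lambda=qY\;,\quad
\kappa=2xY\;,\quad u=s\delta Y\;.
\label{vars}
\end{equation}
Thus $x=m_\phi^2/m_\psi^2$. We abbreviate $w=Rx^2$. A fixed point is a common zero of
\begin{align}
E_1&=\frac{\beta_Y}{\eps Y}=-1+z(1+6\delta)+O(\eps)\;,\nn\\
E_2&=\frac1Y\left(\frac{\beta_\kappa}{\kappa}-\frac{\beta_Y}{Y}\right)=q+8x+(R+2\delta)s-6+O(\eps)\;,\nn\\
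E_3&=\frac{\beta_\lambda}{\eps Y}=-q+z\left(2q+12(w-1)+3\delta q^2\right)+O(\eps)\;,\label{E}\\
E_4&=\frac{\beta_u}{\eps\delta Y}=-s+z\left(4x^2+\delta(R+8\delta)s^2\right)+O(\eps)\;.\nn
\end{align}
Flatness adds a fifth equation, $E_5=q+O(\eps)=0$, whose higher orders are defined in the next section.
For now we treat $R$ as a fifth unknown, together with $z,q,s,x$.

At $\eps=\delta=0$ the equations $E_1,E_5,E_3,E_4$ give, in this order, $z=1$, $q=0$, $w=1$ and $s/x^2=4$.
Then $Rs=4$, and $E_2$ reads $8x-2=0$. Hence
\begin{equation}
z=1\;,\qquad q=0\;,\qquad x=s=\frac14\;,\qquad R=16\;.
\label{sol0}
\end{equation}
In the coordinates $(z,q,w,s/x^2,x)$ each step of this elimination is a linear equation for one new
unknown, with a non-zero coefficient. The Jacobian of the five equations at (\ref{sol0}) is therefore
invertible.

To first order in $\delta$, still at $\eps=0$, the same steps give $z=1-6\delta$, $q=0$, $w=1$ and
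$s/x^2=4(1-2\delta)$. Now $E_2$ reads $8x+4(1-2\delta)+\delta/2=6$, so that
\begin{equation}
x=\frac14+\frac{15}{16}\delta+O(\delta^2)\;,\qquad R=16-120\,\delta+O(\delta^2)\;.
\label{soldelta}
\end{equation}
We have found a curve in the $(N,n)$ plane on which the 1-loop fixed point has a flat direction. It need
not pass through integer points, and higher loops will displace it. The next section uses this displacement
to make $n$ an integer.

\section{Dilaton to all orders in $4-\eps$ dimensions}
\label{allorders}

Three things have to be established. Flatness must remain a single equation at every order, higher loops
must not be enhanced by powers of $N$, and the solution for $R$ must depend on $\eps$.

We begin with flatness, where the massless $\sigma$ calls for some care in the infrared. We separate hard
and soft momenta, as is done for Goldstone bosons in \cite{EK}. Expand around constant $\sigma$ with
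$\phi_i=0$. Keep $m_\phi$ and $m_\psi$ in the propagators, and treat all terms proportional to $\lambda$ as
vertices. Let $U(\sigma)$ be the tree-level potential plus the renormalized one-particle irreducible (1PI)
vacuum graphs computed in this way. By the large mass expansion of Euclidean graphs \cite{Smirnov}, $U$ is
the bare potential of the effective theory for $\sigma$ in which $\phi$ and $\psi$ are integrated out. The
full effective potential is $U$ plus the loops of that theory. Any poles left in $U$ are the counterterms
of the effective theory, and we denote its finite, renormalized potential by $U_f$.

An $\ell$-loop vacuum graph of the effective theory, with massless propagators and with $d_i$ derivatives
at the $i$th vertex, has degree of divergence
\begin{equation}
2\ell+2+\sum_i(d_i-2)\;.
\end{equation}
It needs an overall counterterm only if this degree is zero. Since the $d_i$ are even, at least two
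vertices must then have $d_i=0$. Hence $U-U_f$, and the running of $U_f$ within the effective theory, are
at least quadratic in $U_f$ and its derivatives. At a fixed point the Callan-Symanzik equation in
$d=4-\eps$ dimensions consequently takes the form
\begin{equation}
\left(\frac d2-1+\gamma_\sigma\right)\sigma\,U_f'-d\,U_f=O(U_f^2)\;.
\label{CS}
\end{equation}

Write $U_f=Y\sigma^4f(t)/4!$ with $t=\ln(m_\psi^2/\mu^2)$. Equation (\ref{CS}) expresses $df/dt$ as a sum of
terms, each containing at least one power of $\eps$ and at least one factor of $f$ or of a derivative of
$f$. So if $f$ vanishes identically below some order in $\eps$, it is independent of $t$ at that order. By
induction, the single condition
\begin{equation}
E_5\equiv f(0)=0
\label{E5def}
\end{equation}
implies $U_f=0$, and then $U=0$, for all $\sigma$ and to all orders. The loops of the effective theory are
then scaleless and vanish. Thus (\ref{E5def}) makes the full effective potential zero on the whole $\sigma$
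axis.

Next we count powers of $N$. In terms of $\Sigma=y\sigma$, the vertices $\Sigma\bar\psi\psi$ and
$x\Sigma^2\phi^2/2$ are of order one. A $\Sigma$ propagator is of order $\delta$. A $\Sigma^4$ vertex and a
closed flavor loop are both of order $1/\delta$. Draw each $u$ vertex as a link of order $\delta^2$ between
two flavor lines, and shrink every flavor line, open or closed, to a point.

Let a connected graph have $P$ propagators of $\Sigma$, $p$ links, $j$ open flavor lines, and $Q$ closed
flavor loops and $\Sigma^4$ vertices in total. The shrunken graph has $\ell=P+p-Q-j+1\geq0$ loops, so the
original graph is of order
\begin{equation}
\delta^{P+2p-Q}=\delta^{\,j-1+\ell+p}\;.
\label{count}
\end{equation}
If $\ell=p=0$, cutting any $\Sigma$ propagator disconnects the graph. A 1PI graph with $j\geq1$ which
contains a loop therefore has $\ell+p\geq1$.

The graphs with $j=0$ are $O(1/\delta)$, like the tree-level action of $\Sigma$. The counterterms of the
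effective theory obey the same bound, since its vertices are $O(1/\delta)$ and its propagator is
$O(\delta)$. This shows that $\gamma_\sigma$, $E_3$ and $E_5$ contain no negative power of $\delta$. The
graphs with $j=1$ give $\gamma_\psi$, $\gamma_\phi$ and the relative vertex corrections to $y$ and $\kappa$,
all of which are $O(\delta)$. Because $-\eps+2\gamma_\sigma$ cancels in $\beta_\kappa/\kappa-\beta_Y/Y$, this
settles $E_2$ as well as $E_1$. The graphs with $j=2$ are $O(\delta^2)$, which settles $E_4$.

Every additional loop brings a factor of $\eps$ by (\ref{vars}). Hence all five $E_i$ are power series in
$\eps$, with coefficients which are polynomial in $\delta$ and analytic in $(z,q,s,x,R)$ near (\ref{sol0}).
Since the Jacobian is invertible, they have a unique solution starting from (\ref{sol0}) as a power series
in $\eps$ and $\delta$ with real coefficients.

It remains to find the term of order $\eps$, for which we may set $\delta=0$. Specialized to (\ref{model}),
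equations (5.2) and (5.3) of \cite{JOS} give the 2-loop vertex contribution to the $\beta$-function of $V$
as
\begin{equation}
-\frac12V_{ab}V_{acd}V_{bcd}-\frac12NY\,V_{\sigma a}V_{\sigma a}+NY^2\sigma^2V_{\sigma\sigma}+4NY^3\sigma^4\;.
\end{equation}
Subscripts denote derivatives, and Latin indices run over all $n+1$ scalars. Sections 2 to 4 of \cite{JOS}
show that the 2-loop part of $\gamma_\sigma$ is $O(\delta)$ and that $\gamma_\phi=O(\delta^2)$ at this
order. They also give the leading 2-loop terms $-\frac38NY^2$ in $\gamma_\psi$ and $-NY^2y$ in the Yukawa
vertex. The only 2-loop terms which survive in (\ref{E}) at $\delta=0$ are thus
\begin{align}
\beta_Y/Y-2\gamma_\sigma\;&\supset\;-\tfrac72NY^2\;,\nn\\
\beta_\kappa/\kappa-2\gamma_\sigma\;&\supset\;-n\kappa^2-NY(\lambda+2\kappa)+2NY^2\;,\\
\beta_u\;&\supset\;-NY\kappa^2\;.\nn
\end{align}
For $E_5$ we need only the 1-loop potential \cite{CW},
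\begin{equation}
U_f=\frac{\lambda}{4!}\sigma^4+\frac n4m_\phi^4\left(\ln\frac{m_\phi^2}{\mu^2}-\frac32\right)
-\frac N4m_\psi^4\left(\ln\frac{m_\psi^2}{\mu^2}-\frac32\right)+\ldots
\end{equation}
Up to $O(\eps^2)$, the equation $E_1=0$ still gives $z=1$, and the other four become
\begin{align}
E_5&=q+6\eps\left(w\ln x+\tfrac32(1-w)\right),\nn\\
E_3&=q+12(w-1)\;,\nn\\
E_4&=-s+4x^2(1-\eps)\;,\label{ENLO}\\
E_2&=q+8x+Rs-6+\eps\left(\tfrac{11}2-4w-q-4x\right).\nn
\end{align}
Solving them in this order, we find
\begin{equation}
q=12\eps\ln2\;,\quad w=1-\eps\ln2\;,\quad Rs=4-4\eps(1+\ln2)\;,\quad
x=\frac14+\left(\frac7{16}-\ln2\right)\eps\;.
\end{equation}
Using $R=w/x^2$ and including (\ref{soldelta}), the model has a flat direction when
\begin{equation}
\frac nN=16+56\,(2\ln2-1)\,\eps-\frac{120}{N}+O\!\left(\eps^2,\frac\eps N,\frac1{N^2}\right).
\label{Rstar}
\end{equation}
The coefficient of $\eps$ is non-zero. This does not hinge on the values of the 2-loop coefficients. They
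contribute only the rational part, while the irrational part $112\ln2$ follows from 1-loop data.

We can therefore solve (\ref{Rstar}) for $\eps$ at a prescribed integer $n$. The choice $n=16N$ gives a
unique series
\begin{equation}
\eps_*=\frac{15}{7\,(2\ln2-1)}\,\frac1N+O\!\left(\frac1{N^2}\right)\approx\frac{5.55}{N}\;.
\label{epsstar}
\end{equation}
It is positive and parametrically small, and each of its coefficients is determined by finitely many loops.
The control over the expansion is of the same kind as at a Banks-Zaks fixed point \cite{BZ}.

The fixed point itself continues to exist when $\eps$ is varied at $n=16N$. At lowest order
$E_1,\ldots,E_4$ reduce to $6+8x-8Rx^2=0$, and $x=1/4$ is a simple root of this equation at $R=16$.
Evaluating $E_5$ on this fixed point gives, to first order,
\begin{equation}
E_5=-6\,(2\ln2-1)\,(\eps-\eps_*)\;.
\end{equation}
The potential along $\sigma$ is positive below $\eps_*$ and negative above it. A small correction can move
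this change of sign, but cannot remove it. The fixed point is multicritical, since the coupling $u$, for
instance, is relevant there. The theorem of \cite{RS,NO} likewise makes no assumption about RG stability.

We conclude that the model (\ref{model}) with $n=16N$ has, at $\eps=\eps_*$, an interacting fixed point with
a line of scale breaking vacua and a dilaton which is massless to all orders. The couplings are real, and
$\kappa$ and $u$ are positive, so the leading order potential is positive away from this line. All other
particles are massive, with $m_\phi/m_\psi=\frac12+O(1/N)$. The vacuum energy is zero while bosons and
fermions are not degenerate, so there is no hidden supersymmetry.

\section{Generic gauge-Yukawa CFT in $4-\eps$ and $4$ dimensions}
\label{gauge}

Massive fermions were essential in the example. We now show that they are always needed.

Take any theory of real scalars $\phi_a$, Weyl fermions and gauge fields without dimensionful couplings,
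and let $\eps\geq0$. The potential is $V=\lambda_{abcd}\phi_a\phi_b\phi_c\phi_d/4!$ and the fermion mass
matrix is $M=y_a\phi_a$. The gauge group acts on the scalars by real antisymmetric matrices $\theta^A$,
which include the gauge couplings $g$. In Landau gauge the fixed point equation for $V$ is
\begin{equation}
0=\beta_V(\phi)=-\eps V+(\gamma\phi)_aV_a+\Gamma(\phi)\;.
\label{betaV}
\end{equation}
The matrix $\gamma$ and the quartic polynomial $\Gamma$ are sums over 1PI graphs with two and four external
scalars. Each graph contributes a number times the corresponding contraction of couplings. At one loop
\cite{CW,GW},
\begin{equation}
\Gamma^{(1)}=\frac12\Str m^4\;,\qquad
\Str m^4=V_{ab}V_{ab}+3\,\tr m_V^4-2\,\tr(M^\dagger M)^2\;,
\label{str}
\end{equation}
where $(m_V^2)^{AB}=(\theta^A\phi)\cdot(\theta^B\phi)$. Nothing else about the coefficients will be used.

Let $|\cdot|$ be the Euclidean norm of a tensor and put
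\begin{equation}
h=\eps+|\lambda|+|y|^2+|g|^2\;.
\end{equation}
We truncate (\ref{betaV}) at an arbitrary loop order and take $h$ small. The constants $K$, and those
implied by $O(\cdot)$, depend only on this order and on the field content. In particular, any hierarchy
among the couplings is allowed. The proof also applies to solutions of the untruncated equation as formal
series in fractional powers of $\eps$, if the estimates are read as comparisons of leading powers.

Fix a point $\phi=v$ and define there
\begin{equation}
m^2=|V_{ab}|+|M|^2+\sum_A|\theta^Av|^2\;,\qquad C=|V_{abc}|\;,\qquad \bar m^2=m^2+\frac{C^2}{h}\;.
\end{equation}
Up to constants, $m$ is the largest mass and $C$ the largest scalar cubic coupling induced by the vev. The
difficulty is that $m^2$ may be far smaller than $h|v|^2$. The 1-loop term (\ref{str}) then has no obvious
reason to dominate (\ref{betaV}).

Consider a vertex with $j$ legs contracted with $v$ and $k$ other legs. In a 1PI loop graph $k\geq2$, and
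the coupling at every such vertex is
\begin{equation}
O\!\left(\bar m^{\,j}\,h^{(k-2)/2}\right).
\label{vertex}
\end{equation}
For $j=0$ this is the definition of $h$. For $k=2$ and $j>0$ the coupling is one of $V_{ab}$, $M$,
$\theta^Av$ and $m_V^2$, and it is $O(m^j)$. For $j=1$ and $k=3$ it is either
$\{\theta^A,\theta^B\}v=O(h^{1/2}m)$ or $V_{abc}$, whose norm is $C\leq h^{1/2}\bar m$. Only this last
vertex requires $\bar m$ instead of $m$.

An $L$-loop graph with $J$ external legs contracted with $v$ and $E$ other external legs has
$\sum(k-2)=2(L-1)+E$. Multiplying the bounds (\ref{vertex}), its contribution is
\begin{equation}
O\!\left(\bar m^{\,J}\,h^{L-1+E/2}\right).
\label{graph}
\end{equation}
If the graph has no quartic scalar vertex, $\bar m$ can be replaced by $m$. This is the case for the 1-loop
part of $\gamma$ and for the vector and fermion terms in (\ref{str}).

Now apply the field space Laplacian to (\ref{betaV}) and evaluate at $v$,
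\begin{equation}
0=-\eps V_{cc}+2\gamma_{ab}V_{ab}+(\gamma v)_aV_{acc}+\Gamma_{cc}\;.
\label{lap}
\end{equation}
The first two terms are $O(hm^2)$. By (\ref{graph}) we have $\gamma v=O(h^{1/2}m)+O(h^{3/2}\bar m)$, so the
third term is $O(h^{1/2}mC)+O(h^2\bar m^2)$. The scalar term of $\Gamma^{(1)}$ contributes
$V_{abc}V_{abc}+V_{ab}V_{abcc}$ to the last term, and hence
\begin{equation}
\Gamma_{cc}=C^2+O(hm^2)+O(h^2\bar m^2)\;.
\end{equation}
Since $h^2\bar m^2=h^2m^2+hC^2$, equation (\ref{lap}) implies
\begin{equation}
C^2\leq K\left(hm^2+h^{1/2}mC+hC^2\right).
\end{equation}
For $Kh\leq1/2$ the last term can be absorbed on the left. The remaining quadratic inequality gives
\begin{equation}
C=O(h^{1/2}m)\;,\qquad \bar m=O(m)\;.
\label{Cbound}
\end{equation}

This bound has two consequences. First, if $m=0$ then also $C=0$, so that
\begin{equation}
\lambda_{abcd}v_d=0\;,\qquad y_av_a=0\;,\qquad \theta^Av=0\;.
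\label{free}
\end{equation}
The component of $\phi$ along $v$ then appears in no interaction at all. Second, (\ref{graph}) now holds
with $m$ in place of $\bar m$, and (\ref{betaV}) becomes
\begin{equation}
\frac12\Str m^4=\eps V-(\gamma v)_aV_a+O(hm^4)\;,\qquad \gamma v=O(h^{1/2}m)\;.
\label{master}
\end{equation}
If $v$ is a flat direction of $V$, so that $V=V_a=0$ there, it follows that
\begin{equation}
\Str m^4=O(hm^4)\;.
\label{sum1}
\end{equation}

The same relation holds if the flat direction arises from a cancellation between $V$ and its radiative
corrections, as it did in section \ref{allorders}. In a vacuum the gradient of $\Veff$ vanishes, and the
Callan-Symanzik equation then makes $\Veff$ vanish too. At a fixed point we may choose $\mu=m$ without
changing the couplings. By (\ref{Cbound}), the 1-loop vacuum energy is $O(m^4)$ and the 1-loop tadpoles are
$O(h^{1/2}m^3)$. Each further loop comes with a factor of $h$ or of $C^2/m^2=O(h)$. We call the vacuum
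perturbative if the complete loop corrections obey these 1-loop bounds, so that strong infrared dynamics
does not overturn them. In such a vacuum $V=O(m^4)$ and $V_a=O(h^{1/2}m^3)$, and (\ref{master}) again gives
(\ref{sum1}).

Suppose now that $M=0$ at $v$. The remaining terms of (\ref{str}) are non-negative and satisfy
$\Str m^4\geq m^4/K$. For small $h$ this is compatible with (\ref{sum1}) only if $m=0$, which implies
(\ref{free}).

We have arrived at the general no-go theorem. {\em At any loop order, if a sufficiently weakly coupled
fixed point has a flat direction or a perturbative scale breaking vacuum in which the fermions remain
massless, then the field with the vev is exactly free.} In particular there is no interacting dilaton
without Yukawa couplings, whatever the gauge group and representations.

For purely scalar theories the statement can be made quantitative. Applying the Laplacian twice to
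(\ref{betaV}) gives
\begin{equation}
\eps\lambda_{aabb}=\lambda_{aacd}\lambda_{bbcd}+2|\lambda|^2+O(|\lambda|^3)\;,
\end{equation}
so $|\lambda|=O(\eps)$ and $h=O(\eps)$. Here $\gamma$ starts at two loops, so $\gamma=O(\eps^2)$ and
$\gamma v=O(\eps^{3/2}m)$. The gradient of (\ref{betaV}) reads
$\eps V_a=\gamma_{ba}V_b+V_{ab}(\gamma v)_b+\Gamma_a$, where $\Gamma_a=O(\eps^{1/2}m^3)$ by (\ref{graph}).
Hence $V_a=O(\eps^{-1/2}m^3)$. Inserting this into (\ref{master}) and using (\ref{Cbound}), we obtain for
every $v$
\begin{equation}
V(v)=\frac{1+O(\eps)}{2\eps}\,V_{ab}V_{ab}\;\geq\;\frac{|\lambda_{abcd}v_d|^4}{K\eps^3}\;.
\end{equation}
The potential is strictly positive along every interacting field, at whatever order in $\eps$ its
interactions begin.

In exactly 4 dimensions a weakly coupled fixed point is usually obtained by enlarging the field content
\cite{BZ}. We have not shown that the allowed range of $h$ is uniform in such a limit. At 1-loop order in
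$\beta_V$, however, no smallness is needed. The conditions $V=V_a=M=0$ give $m=0$ directly from
(\ref{betaV}) and (\ref{str}), and then (\ref{lap}) gives $C=0$. At that order the theorem covers every
Banks-Zaks fixed point with scalars and without Yukawa couplings.

\section{Generic Yukawa CFT in $4-\eps$ dimensions}
\label{yukawa}

The dilaton of section \ref{allorders} exists at one small value of $\eps$ for each field content. We now
show that keeping a dilaton as $\eps\to0$, with the field content fixed, imposes a second condition on the
leading order spectrum.

Consider a fixed point of scalars and fermions with
\begin{equation}
V=\eps V_0+\eps^2V_1+\ldots\;,\qquad y=\eps^{1/2}(y_0+\eps y_1+\ldots)\;.
\end{equation}
Choose $\mu^2=\eps$ and restrict $\phi$ to the unit sphere, which every orbit of scale transformations
crosses. In perturbation theory the real part of the effective potential there is
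\begin{equation}
\Veff=\eps V_0+\eps^2F+o(\eps^2)\;,\qquad
F=V_1+\frac14\Str m^4\left(\ln|m^2|-\frac32\right).
\label{F}
\end{equation}
The supertrace runs over the masses computed from $V_0$ and $y_0$, with weight $1$ for a real scalar and
$-2$ for a Weyl fermion. The function $F$ is continuous.

Suppose there is a stable scale breaking vacuum for a sequence $\eps\to0$. This means that $\Veff\geq0$,
with a zero at some unit vector $v(\eps)$. Passing to a subsequence, $v(\eps)$ converges to a limit $v_0$.
Then $V_0\geq0$ and $V_0(v_0)=0$, so the gradient of $V_0$ vanishes at $v_0$ and all $m^2$ are non-negative
there. The 1-loop part of (\ref{betaV}) gives $\Str m^4=0$ at $v_0$.

The inequality $\Veff(v_0)\geq0$ implies $F(v_0)\geq0$. On the other hand
$0=\Veff(v(\eps))\geq\eps^2F(v(\eps))+o(\eps^2)$ implies $F(v_0)\leq0$. Therefore
\begin{equation}
\Str m^4\ln m^2=-4V_1(v_0)\;.
\label{NLO}
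\end{equation}

We now make two assumptions. The fixed point is non-degenerate: the only zero modes of the linearized
1-loop fixed point equations are infinitesimal rotations of the scalars and fermions. The flat direction is
isolated: all zeros of $V_0$ on the sphere near $v_0$ are related to $v_0$ by symmetries of $(V_0,y_0)$.

The triple $(V_0,y_0,v_0)$ solves the 1-loop fixed point equations together with $V_0(v_0)=0$ and
$|v_0|^2=1$. These are real polynomial equations with rational coefficients. By the Tarski-Seidenberg
principle, solutions with algebraic coordinates are dense among all real solutions \cite{BCR}. By our
assumptions, every nearby solution is a rotation of the given one. We may thus choose a basis in which
$V_0$, $y_0$ and $v_0$ have algebraic components. The squared masses are then algebraic numbers.

The pair $(V_1,y_1)$ solves the linearized 1-loop equations with the 2-loop $\beta$-functions as a source.
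The 2-loop coefficients are rational \cite{JOS}, so this linear system has an algebraic solution. Any other
solution differs from it by an infinitesimal rotation. This does not change $V_1(v_0)$, because the
gradient of $V_0$ vanishes at $v_0$. The right hand side of (\ref{NLO}) is therefore algebraic.

Baker's theorem states that a linear combination of logarithms of non-zero algebraic numbers, with
algebraic coefficients, is either zero or transcendental \cite{Baker}. The left hand side of (\ref{NLO}) is
such a combination, so both sides vanish. The spectrum must obey
\begin{equation}
\Str m^4=0\;,\qquad \Str m^4\ln m^2=0\;.
\label{sum2}
\end{equation}

To see what this excludes, order the distinct non-zero masses $m_i$ and let $\nu_i$ be the number of bosonic
minus fermionic states of mass $m_i$. By (\ref{sum2}), $\sum_i\nu_im_i^4\ln(m_i^2/m_*^2)=0$ for every $m_*$.
If the sequence $\nu_i$ changes sign at most once, $m_*$ can be chosen different from all $m_i$ in such a
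way that no two terms have opposite signs. Then every $\nu_i$ is zero.

This is the second no-go theorem. {\em At a non-degenerate Yukawa fixed point, an isolated flat direction
can persist as $\eps\to0$ only if (\ref{sum2}) holds. The leading order massive spectrum is then either
Bose-Fermi degenerate, or has a boson excess which changes sign at least twice.} With at most two distinct
non-zero masses, only the degeneracy familiar from supersymmetry is possible.

\section{Generic scalar CFT in $3-\eps$ dimensions and below}
\label{multi}

Finally, let $V$ be homogeneous of degree $2k$, with $k\geq2$, in $2k/(k-1)-\eps$ dimensions. The cases
$k=2,3$ were treated component by component in \cite{NO}. For general $k$ the leading order fixed point
equation is \cite{CSVZ}
\begin{equation}
\eps V=c_k\,V_{a_1\ldots a_k}V_{a_1\ldots a_k}\;,\qquad c_k>0\;.
\label{multieq}
\end{equation}

Suppose that $V$ is not identically zero and that $V(v)=0$ for some $v\neq0$. By (\ref{multieq}) all $k$th
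derivatives vanish at $v$, and by Euler's identity so do all lower ones. The lowest non-zero homogeneous
term of $V(v+\phi)$, as a polynomial in $\phi$, thus has some degree $r>k$. The $k$th derivatives of this
term are not all zero, and a sum of squares of real polynomials cannot cancel. The right hand side of
(\ref{multieq}) therefore starts exactly at degree $2(r-k)$.

Comparing the two sides gives $r=2(r-k)$, or $r=2k$. Only the term of highest degree is left, so
$V(v+\phi)=V(\phi)$, and the polynomial $V$ does not depend on the component along $v$. At leading order, a
flat direction of any $\phi^{2k}$ fixed point is a free field.

\section{Conclusion and outlook}
\label{conclusion}

The obstruction found in \cite{RS,NO} survives all loop corrections and the addition of gauge fields, and
within perturbation theory only massive fermions can remove it. Even with massive fermions, an isolated
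flat direction of a non-degenerate Yukawa fixed point must obey the two sum rules (\ref{sum2}) if it is to
persist as $\eps\to0$. The model (\ref{model}) shows that neither the assumption of massless fermions in
the first theorem nor that of persistence in the second can be dropped. It meets the requirements listed in
\cite{NO}, and its dilaton effective theory can be derived from the underlying Lagrangian order by order.

Our construction is a statement about perturbative series, and we do not claim a non-perturbative
definition of the model. It also uses $\eps$ as the one continuous parameter which cancels the dilaton
potential. In exactly 3 or 4 dimensions this parameter is unavailable. Whether a unitary, interacting,
non-supersymmetric CFT with finitely many fields can have an exact moduli space there remains open.

Two narrower questions also remain. The result of section \ref{multi} is proved only at leading order for
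$k\geq3$. The argument of section \ref{yukawa} uses only the first correction to the potential. Higher
orders involve further transcendental functions of the mass ratios, and it would be interesting to know
whether they force complete Bose-Fermi degeneracy.

\end{document}
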